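\documentclass[10pt]{amsart}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\QD}{QD}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{propb}{Proposition B}

\begin{document}
\title{The new main inequality by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markovi\'c and Sagman proved that the new main inequality detects when a minimal map to a product of $\R$-trees has least energy. We give an elementary proof. In place of high energy harmonic maps between hyperbolic surfaces, it uses one minimization over quasiconformal maps, the Hahn--Banach theorem, and the length-area method.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$, with Teichm\"uller space $\mathbf{T}_g$. Fix a complex structure $S$ on $\Sigma_g$, write $\QD(S)$ for its space of holomorphic quadratic differentials, and take non-zero $\phi_1,\dots,\phi_n\in\QD(S)$ with $\sum_i\phi_i=0$. For mutually homotopic quasiconformal maps $f_1,\dots,f_n:S\to S'$ with Beltrami forms $\mu_1,\dots,\mu_n$, the new main inequality reads
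\begin{equation}\label{nmi}
\re\sum_{i=1}^n\int_S\phi_i\cdot\frac{\mu_i}{1-|\mu_i|^2}\leq\sum_{i=1}^n\int_S|\phi_i|\cdot\frac{|\mu_i|^2}{1-|\mu_i|^2}.
\end{equation}

The inequality comes from Markovi\'c's work on uniqueness of minimal surfaces in products of hyperbolic surfaces. It is always true for $n=2$ \cite{M1}, and it can fail for $n\geq 3$ \cite{M2,MSS}. Sagman and \v{S}ari\'c have recently extended the case $n=2$ to arbitrary hyperbolic Riemann surfaces \cite{SaSa}. The geometric meaning of (\ref{nmi}) for general $n$ was found by Markovi\'c and Sagman in \cite[Theorem A]{MS}, and the purpose of this note is to simplify the proof of that theorem.

\subsection{The minimizing criterion}
Each $\phi_i$ has a dual $\R$-tree $T_i$, with an isometric action of $\pi_1(\Sigma_g)$ and an equivariant harmonic projection $\pi_i:\tilde S\to T_i$. Write $\rho$ for the action on $X=T_1\times\dots\times T_n$. Because the $\phi_i$ sum to zero, $(\pi_1,\dots,\pi_n)$ is a minimal map. For $S'\in\mathbf{T}_g$, let $\mathbf{E}_\rho(S')$ be the energy of the $\rho$-equivariant harmonic map $\tilde S'\to X$.

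\begin{thma}[Markovi\'c--Sagman]
The function $\mathbf{E}_\rho$ attains its global minimum at $S$ if and only if (\ref{nmi}) holds for every Riemann surface $S'$ and all mutually homotopic quasiconformal maps $f_1,\dots,f_n:S\to S'$.
\end{thma}

By a formula of Reich and Strebel, (\ref{nmi}) says that replacing the maps $\pi_i$ with $\pi_i\circ\tilde f_i^{-1}$ does not lower the total energy $\E$. The difficulty is that the harmonic map $\tilde S'\to T_i$ need not have the form $\pi_i\circ\tilde f_i^{-1}$, because the two foliations may differ by Whitehead moves. What has to be shown is the following statement about one tree, which is implicit in \cite{MS}.

\begin{propb}
Let $\pi:\tilde S\to T$ be the projection to the dual tree of a non-zero $\phi\in\QD(S)$. Let $S'\in\mathbf{T}_g$, and let $\tau:\tilde S'\to T$ be the equivariant harmonic map. Then
$$\E(S',\tau)=\inf_h\E(S',\pi\circ\tilde h),$$
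where $h$ ranges over the quasiconformal maps $S'\to S$ homotopic to the identity.
\end{propb}

\subsection{The method}
In \cite{MS}, the tree is approximated by hyperbolic surfaces. This requires the Hitchin--Wan--Wolf theorem on prescribing Hopf differentials, the Eells--Sampson existence theorem, and the theorem of Sampson and Schoen--Yau that the resulting harmonic maps are diffeomorphisms. The decisive input is the convergence of rescaled energies \cite[Lemma 3.8]{MSS}, which is deduced from Wolf's analysis of high energy harmonic maps \cite{Wthesis}, the Thurston compactification, and the Hubbard--Masur theorem.

We use none of these results. We minimize $\E(S',\pi\circ\tilde h)$ directly, after adding a small penalty that makes a minimizer exist. The Hopf differential of the minimizer is close to a holomorphic one. As the penalty is removed, we obtain $\psi\in\QD(S')$ whose norm is twice the infimum in Proposition B, and the length-area method gives $\|\psi\|\leq2\E(S',\tau)$. Harmonic map theory enters only through the basic facts behind the definition of $\mathbf{E}_\rho$.

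The ingredients have classical sources. Producing a holomorphic differential by inner variations in a regularized extremal problem goes back to Ahlfors \cite{Ah1}. Our use of Hahn--Banach is modelled on Hamilton's work on extremal maps \cite{Ham}, and the penalty is in the spirit of Ekeland's principle \cite{Ek}. Lemma \ref{heights} is an elementary, one-sided analogue of Wolf's comparison between heights and lengths \cite{Wthesis}. Lemma \ref{norm} is a version of the minimal norm property of Gardiner \cite{Ga} and Marden--Strebel \cite{MaSt}, and we include a proof.

\section{Preliminaries}

\subsection{Energy and Hopf differentials}
Let $m$ be a non-negative symmetric $2$-tensor with integrable coefficients on a closed Riemann surface $S$. In a holomorphic coordinate $z=x+iy$, put
$$\tr m=(m_{11}+m_{22})\,dxdy,\qquad \Phi(m)=(m_{11}-m_{22}-2im_{12})\,dz^2,$$
and set $\E(S,m)=\frac12\int_S\tr m$. Both $\E$ and $\Phi$ are linear in $m$. The energy of a map is the energy of its pullback metric, understood in the sense of \cite[Theorem 2.3.2]{KS} when the target is a tree. In that case $\Phi$ is four times the usual Hopf differential.

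For a measurable quadratic differential $\psi$, write $\|\psi\|=\int_S|\psi|$ and define the tensor
$$\sigma_\psi=(\re\sqrt\psi)^2=\tfrac12(|\psi|+\re\psi).$$
In formulas involving tensors, $|\psi|$ means $|\psi(z)||dz|^2$. Note that $\tr\sigma_\psi=|\psi|$ and $\Phi(\sigma_\psi)=\psi$.

We need two pieces of linear algebra. First, $(m_{11}+m_{22})^2-|\Phi(m)(z)|^2=4\det m\geq0$, so
\begin{equation}\label{lin1}
\|\Phi(m)\|\leq2\E(S,m),\quad\text{with equality if }\det m=0\text{ almost everywhere.}
\end{equation}
Second, the same identity gives $m=\frac12(m_{11}+m_{22})|dz|^2+\frac12\re\Phi(m)\geq\sigma_{\Phi(m)}$. By the triangle inequality, for any $\psi$,
\begin{equation}\label{lin2}
\sigma_\psi\leq m+|\psi-\Phi(m)|.
\end{equation}

\subsection{Dual trees}\label{trees}
For $\phi\in\QD(S)$ and an absolutely continuous curve $c$, let $L_\phi(c)=\int_c|\re\sqrt\phi|$. If $c$ is closed, its \emph{height} $\ell_\phi(c)$ is the infimum of $L_\phi$ over its free homotopy class. By approximation, it is enough to use smooth immersed curves in the infimum. A \emph{closed transversal} for $\phi$ is a smooth closed curve, not necessarily simple, with $\sigma_\phi(c',c')>0$ everywhere.

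Suppose $\phi\neq0$. Taking the infimum of $L_\phi$ over paths with given endpoints defines a pseudo-distance on $\tilde S$. The completed metric quotient is the dual $\R$-tree $(T,d)$, and $\pi:\tilde S\to T$ is the quotient map. Near a point where $\phi\neq 0$, the map $\pi$ is the function $\re\int\sqrt\phi$ followed by an isometric embedding of an interval. In particular, its pullback metric is $\sigma_\phi$.

For each $S'\in\mathbf{T}_g$ there is an equivariant harmonic map $\tau:\tilde S'\to T$. It is Lipschitz, it has least energy among equivariant maps of finite energy, and it equals $\pi$ when $S'=S$ (see \cite{KS,Wf}). These are the facts that define $\mathbf{E}_\rho$.

\begin{lem}\label{curves}
Let $c$ be a smooth closed curve on $\Sigma_g$, and let $\tilde c$ be a path lifting it.
\begin{enumerate}
\item If $u:\tilde S'\to T$ is equivariant and Lipschitz, then $u\circ\tilde c$ has length at least $\ell_\phi(c)$.
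\item If $c$ is a closed transversal for $\phi$, then $\ell_\phi(c)=L_\phi(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\gamma$ be the deck transformation taking the start of $\tilde c$ to its end. By the definition of $d$, we have $\ell_\phi(c)=\inf_{p\in T}d(p,\gamma p)$, which gives (1). In case (2), $\pi$ maps the path $\bigcup_{k\in\mathbb Z}\gamma^k\tilde c$ to a local geodesic, and in a tree this is a geodesic. So $\gamma$ has an axis, along which it translates by $L_\phi(c)$, and this is its least displacement.
\end{proof}

\subsection{Quasiconformal maps}
We write $K(f)=(1+\|\mu\|_\infty)/(1-\|\mu\|_\infty)$ for the maximal dilatation of a quasiconformal map $f$ with Beltrami form $\mu$. The following facts are standard \cite{Ah2,LV}. Quasiconformal maps and their inverses are of class $W^{1,2}$, preserve null sets, have invertible derivative almost everywhere, and obey the change of variables formula. We have $K(f_1\circ f_2^{-1})\leq K(f_1)K(f_2)$. Finally, a sequence of homotopic quasiconformal maps $f_j$ between two closed surfaces of genus $g\geq2$, with $K(f_j)$ bounded, has a subsequence converging uniformly to a quasiconformal map $f$ in the same class, and $K(f)\leq\liminf K(f_j)$ along it.

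If $f:S\to S'$ is quasiconformal with Beltrami form $\mu$, the Reich--Strebel formula \cite{RS} is
\begin{equation}\label{RS}
\E(S',(f^{-1})^*m)-\E(S,m)=-\re\int_S\Phi(m)\cdot\frac{\mu}{1-|\mu|^2}+\int_S\tr m\cdot\frac{|\mu|^2}{1-|\mu|^2}.
\end{equation}
It holds for every $m$ as above. Indeed, by the chain rule, $f$ pulls the $2$-form $\tr((f^{-1})^*m)$ back to $\big((1+|\mu|^2)\tr m-2\re(\Phi(m)\mu)\big)/(1-|\mu|^2)$.

\section{Minimizing over quasiconformal maps}
Fix $\phi$ and $S'$ as in Proposition B, and a smooth conformal metric $\nu$ on $S$ with area form $dA$. Let $\mathcal Q$ be the set of quasiconformal maps $S'\to S$ homotopic to the identity. For $h\in\mathcal Q$, the pullback metric of $\pi\circ\tilde h$ is $h^*\sigma_\phi$, so the infimum in Proposition B is
$$I=\inf_{h\in\mathcal Q}\E(S',h^*\sigma_\phi).$$

\subsection{The penalized problem}
For $\epsilon>0$, define a functional on $\mathcal Q$ by
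$$\mathcal F_\epsilon(h)=\E\big(S',h^*(\sigma_\phi+\epsilon\nu)\big)+\epsilon\log K(h).$$

\begin{lem}\label{hopf}
$\mathcal F_\epsilon$ has a minimizer $h_\epsilon$. If $m_\epsilon=h_\epsilon^*(\sigma_\phi+\epsilon\nu)$, then there is $\psi_\epsilon\in\QD(S')$ with
$$\|\psi_\epsilon-\Phi(m_\epsilon)\|\leq2\epsilon.$$
\end{lem}
\begin{proof}
Along a minimizing sequence, $K(h)$ and $\E(S',h^*\nu)$ are bounded. So a subsequence converges to some $h_\epsilon\in\mathcal Q$, uniformly and, in charts, weakly in $W^{1,2}$. The energy integrand is a non-negative quadratic form in $dh$ whose coefficients converge uniformly. Hence both terms of $\mathcal F_\epsilon$ are lower semicontinuous along the subsequence, and $h_\epsilon$ is a minimizer.

Let $V$ be a smooth vector field on $S'$, viewed as a section of the holomorphic tangent bundle, and let $k_t$ be its flow. The Beltrami form of $k_t$ is $t\bar\partial V+O(t^2)$, uniformly on $S'$, so $\log K(k_t)=2|t|\|\bar\partial V\|_\infty+O(t^2)$. By (\ref{RS}),
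$$0\leq\mathcal F_\epsilon(h_\epsilon\circ k_t^{-1})-\mathcal F_\epsilon(h_\epsilon)\leq-t\re\int_{S'}\Phi(m_\epsilon)\cdot\bar\partial V+2\epsilon|t|\|\bar\partial V\|_\infty+O(t^2).$$
Letting $t\to0$, and multiplying $V$ by unit complex numbers, we get
$$\Big|\int_{S'}\Phi(m_\epsilon)\cdot\bar\partial V\Big|\leq2\epsilon\|\bar\partial V\|_\infty.$$
By Hahn--Banach, the functional $\bar\partial V\mapsto\int\Phi(m_\epsilon)\cdot\bar\partial V$ extends to all continuous Beltrami forms with norm at most $2\epsilon$. The extension is integration against a quadratic differential $\eta$ with measure coefficients and total variation at most $2\epsilon$. Then $\psi_\epsilon=\Phi(m_\epsilon)-\eta$ annihilates every $\bar\partial V$, so it is holomorphic by Weyl's lemma.
\end{proof}

For each fixed $h\in\mathcal Q$ we have $I\leq\mathcal F_\epsilon(h_\epsilon)\leq\mathcal F_\epsilon(h)$, and the right side tends to $\E(S',h^*\sigma_\phi)$ as $\epsilon\to0$. Thus $\mathcal F_\epsilon(h_\epsilon)\to I$. Since $\E(S',h_\epsilon^*\sigma_\phi)\geq I$ and the penalties are non-negative,
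\begin{equation}\label{limits}
\E(S',h_\epsilon^*\sigma_\phi)\to I\qquad\text{and}\qquad\epsilon\,\E(S',h_\epsilon^*\nu)\to0.
\end{equation}
Now $\Phi(m_\epsilon)=\Phi(h_\epsilon^*\sigma_\phi)+\epsilon\Phi(h_\epsilon^*\nu)$, and $h_\epsilon^*\sigma_\phi$ has zero determinant. So (\ref{lin1}), (\ref{limits}) and Lemma \ref{hopf} give
\begin{equation}\label{normlimit}
\|\psi_\epsilon\|\to2I.
\end{equation}

\subsection{Two length-area estimates}
We first bound the heights of $\psi_\epsilon$, and then show how a bound on heights gives a bound on the norm.

\begin{lem}\label{heights}
For every closed curve $c$ on $\Sigma_g$, $\limsup_{\epsilon\to0}\ell_{\psi_\epsilon}(c)\leq\ell_\phi(c)$.
\end{lem}
\begin{proof}
Set $f_\epsilon=h_\epsilon^{-1}$ and $\eta_\epsilon=\Phi(m_\epsilon)-\psi_\epsilon$. For almost every $p\in S$, let $w_\epsilon(p)$ be the maximum of $|\eta_\epsilon(df_\epsilon(v))|^{1/2}$ over the $\nu$-unit vectors $v$ at $p$. Pulling (\ref{lin2}) back by $f_\epsilon$, we have almost everywhere on $S$
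\begin{equation}\label{pointwise}
f_\epsilon^*\sigma_{\psi_\epsilon}\leq\sigma_\phi+(\epsilon+w_\epsilon^2)\nu.
\end{equation}
In a coordinate $z$ on $S'$, let $a\geq b>0$ be the singular values of $dh_\epsilon$ with respect to $|dz|^2$ and $\nu$. Then $w_\epsilon\circ h_\epsilon=|\eta_\epsilon(z)|^{1/2}/b$ and $h_\epsilon^*dA=ab\,dxdy$. Changing variables, and using Cauchy--Schwarz, Lemma \ref{hopf} and (\ref{limits}),
\begin{equation}\label{error}
\int_Sw_\epsilon\,dA=\int_{S'}|\eta_\epsilon(z)|^{1/2}a\,dxdy\leq\big(2\epsilon\cdot2\E(S',h_\epsilon^*\nu)\big)^{1/2}\to0.
\end{equation}

Take a smooth immersed curve $c_0$ in $S$ homotopic to $c$, and thicken it to an immersed annulus made of closed curves $c_s$, $0\leq s\leq r$. For almost every $s$, the curve $f_\epsilon\circ c_s$ is absolutely continuous, and the chain rule and (\ref{pointwise}) hold almost everywhere along $c_s$. Since $f_\epsilon\circ c_s$ is homotopic to $c$,
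$$\ell_{\psi_\epsilon}(c)\leq L_{\psi_\epsilon}(f_\epsilon\circ c_s)\leq L_\phi(c_s)+\int_{c_s}(\sqrt\epsilon+w_\epsilon),$$
where the last integral is against $\nu$-arclength. Averaging over $s$ gives
$$\ell_{\psi_\epsilon}(c)\leq\frac1r\int_0^rL_\phi(c_s)\,ds+C\int_S(\sqrt\epsilon+w_\epsilon)\,dA,$$
with $C$ depending only on the immersed annulus. Let $\epsilon\to0$ using (\ref{error}), then let $r\to0$, and finally take the infimum over $c_0$.
\end{proof}

\begin{lem}\label{norm}
Let $\psi\in\QD(S')$, and suppose that $L_\psi(c)\leq\ell_\phi(c)$ for every closed transversal $c$ for $\psi$. Then $\|\psi\|\leq2\E(S',u)$ for every equivariant Lipschitz map $u:\tilde S'\to T$.
\end{lem}
\begin{proof}
We may assume $\psi\neq0$. The tangent vectors $v$ with $\psi(v)=1$ form a double cover $Y$ of $S'\setminus\psi^{-1}(0)$. Let $\lambda$ be half of the lift of the area form $|\psi|$, so that $\lambda(Y)=\|\psi\|$. Moving at unit speed along horizontal trajectories defines a flow $v\mapsto v_t$ on $Y$. It is defined for all time off the null set of trajectories that meet a zero, and it preserves $\lambda$, being a translation in natural coordinates.

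Let $\beta(v)$ be the speed of $u$ along the lifted trajectory through $v$. Almost everywhere, $\beta(v)^2$ is the value of the pullback metric of $u$ on $(v,v)$ \cite[\S1.9 and \S2.3]{KS}. In a natural coordinate this is a diagonal entry, so it is at most the trace, and
$$\int_Y\beta^2\,d\lambda\leq2\E(S',u).$$

By Poincar\'e recurrence, almost every $v$ is recurrent. Given such a $v$, choose a natural coordinate square $|x|,|y|\leq\delta$ in which $v$ is the vector $\partial_x$ at the origin. There are arbitrarily large times $t$ at which the trajectory of $v$ enters the square through its left side. Join the entry point to the origin by a smooth monotone graph over the $x$-axis, horizontal at both ends. This produces a closed transversal $c$. By the hypothesis and Lemma \ref{curves}(1),
$$t\leq L_\psi(c)\leq\ell_\phi(c)\leq\int_0^t\beta(v_s)\,ds+C_v,$$
where $C_v$ bounds the length of the image of the added arc and does not depend on $t$. So the time average of $\beta$, which exists almost everywhere by Birkhoff's ergodic theorem, is at least $1$. Its integral over $Y$ equals that of $\beta$. Therefore
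$$\|\psi\|\leq\int_Y\beta\,d\lambda\leq\|\psi\|^{1/2}\big(2\E(S',u)\big)^{1/2},$$
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}[Proof of Proposition B]
Since $\tau$ has least energy, $\E(S',\tau)\leq I$. For the reverse inequality, recall that $\QD(S')$ is finite dimensional. By (\ref{normlimit}), along some sequence $\epsilon\to0$ the $\psi_\epsilon$ converge uniformly to some $\psi\in\QD(S')$ with $\|\psi\|=2I$. A closed transversal $c$ for $\psi$ is also one for $\psi_\epsilon$ far enough along this sequence. Lemma \ref{curves}(2), applied to $\psi_\epsilon$, and Lemma \ref{heights} give
$$L_\psi(c)=\lim L_{\psi_\epsilon}(c)=\lim\ell_{\psi_\epsilon}(c)\leq\ell_\phi(c).$$
By Lemma \ref{norm} with $u=\tau$, we conclude that $2I=\|\psi\|\leq2\E(S',\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $S'\in\mathbf{T}_g$. The energy of a map to $X$ is the sum of the energies of its components. Apply Proposition B to each $\phi_i$, and then (\ref{RS}) with $m=\sigma_{\phi_i}$, to obtain
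$$\mathbf{E}_\rho(S')-\mathbf{E}_\rho(S)=\inf_{f_1,\dots,f_n}\ \sum_{i=1}^n\Big(\int_S|\phi_i|\cdot\frac{|\mu_i|^2}{1-|\mu_i|^2}-\re\int_S\phi_i\cdot\frac{\mu_i}{1-|\mu_i|^2}\Big).$$
Here the $f_i$ range independently over the quasiconformal maps $S\to S'$ homotopic to the identity. Hence $\mathbf{E}_\rho(S')\geq\mathbf{E}_\rho(S)$ exactly when (\ref{nmi}) holds for all such $f_1,\dots,f_n$. Any mutually homotopic quasiconformal maps from $S$ to a Riemann surface are of this kind, once the target is marked by their common homotopy class. Letting $S'$ range over $\mathbf{T}_g$ proves both directions of the theorem.
\end{proof}

\end{document}
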